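\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HD}{\dim_H}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The dimension of the uniformly de Bruijn sequences]{The Hausdorff
dimension of the set of uniformly de Bruijn sequences, by a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by a question of Mahler on rational approximation in the Cantor set,
Fishman, Merrill, and Simmons proved that the uniformly de Bruijn sequences in
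$k\geq 2$ letters, read as base $b$ expansions, form a set of positive but not
full Hausdorff dimension. We give a short proof of their theorem which treats
all $k$ at once and needs nothing from graph theory beyond Euler's theorem. The
proof also shows that their upper bound $\log(k!)/(k\log b)$ is the exact value
of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a combinatorial problem that comes from Diophantine
approximation. Mahler \cite{Mahler} asked how well the points of the Cantor
ternary set can be approximated by rationals lying in that set. Broderick,
Fishman, and Reich \cite{BFR} proved an analogue of Dirichlet's theorem in this
setting. Since rationals have eventually periodic expansions, a good
approximation arises whenever a long block of digits is repeated early. One
therefore looks for badly approximable points among the expansions that postpone
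repetition for as long as possible, and these are the de Bruijn sequences.

Fishman, Merrill, and Simmons \cite{FMS} made this connection precise (see
Section \ref{sec:height}). Their main theorem bounds the Hausdorff dimension of
the set of \emph{uniformly de Bruijn} expansions in $k$ digits from above and
below. The lower bound is the hard part, and its proof has three cases. For
$k\geq4$ they count partial Eulerian paths using the bijection behind the BEST
theorem. For $k=3$ they count complete extensions and interpolate between two
estimates for a measure. For $k=2$ they need in addition an exchange argument
that produces many spanning trees.

We replace all three cases by one construction: \emph{choose each digit
uniformly among those that allow the sequence to be completed.} In the de Bruijn
graph, this is a random walk that avoids used edges and avoids getting stuck.
The point is that the second constraint hardly ever applies. Each time it rules
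out an edge, we find one more member of a family of edge-disjoint circuits, and
the de Bruijn graph has no large family of this kind (Proposition
\ref{prop:restricted}). So at a typical vertex the walk has $k,k-1,\ldots,1$
choices on successive visits, which is $(k!)^{1/k}$ choices per digit on
geometric average. This matches the upper bound, so we obtain the exact
dimension. No spanning trees are involved, and no Eulerian paths are counted in
the proof of the lower bound.

\subsection{Acknowledgements of earlier work}
The upper bound is due to \cite{FMS}, as is the plan of extending de Bruijn
sequences at random and applying the mass distribution principle. Encoding an
Eulerian trail by the order of its exits from each vertex goes back to van
Aardenne-Ehrenfest and de Bruijn \cite{AEB}. Lemma \ref{lem:extend} is a form of
the extension theorem of Becher and Heiber \cite{BH} (see also Iv\'anyi
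\cite{Ivanyi}), and we follow their strategy of deleting the used edges and
checking connectedness. The four edges appearing in its proof are familiar from
cycle joining; see e.g.\ \cite[\S2]{GHS}. Our walk is a randomized version of
Fleury's algorithm \cite{Fleury}, and splicing one trail into another is
Hierholzer's device \cite{Hierholzer}. The bound \eqref{eq:nu} is a crude form
of a theorem of Mykkeltveit \cite{Mykkeltveit}. We have not seen Proposition
\ref{prop:restricted} or the exact value of the dimension elsewhere.

\section{Finite and infinite de Bruijn sequences}

Fix an integer $b\geq2$ and a set of digits $A\subset\{0,\ldots,b-1\}$ with
$k=\#(A)\geq2$. Write $\N=\{1,2,\ldots\}$ and
\[
\ell_n=k^n+n-1,\qquad \rho=(k!)^{1/k}.
\]
A \emph{block} of a word is a string of consecutive letters in it. A word in the
alphabet $A$ is \emph{de Bruijn of order $n$} if each element of $A^n$ occurs in
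it as a block exactly once. Such a word has length $\ell_n$, and none of its
blocks of length at least $n$ occurs twice. For $\omega\in A^\N$ let
\[
B_\omega=\{n\in\N:\omega_1\cdots\omega_{\ell_n}\text{ is de Bruijn of order }n\}.
\]
Following \cite{FMS}, we call $\omega$ \emph{uniformly de Bruijn} if $B_\omega$
is infinite with bounded gaps, and \emph{totally de Bruijn} if $B_\omega=\N$.

Put $\pi(\omega)=\sum_{i\geq1}\omega_ib^{-i}$. The set $F=\pi(A^\N)$ has
Hausdorff dimension $\delta=\log k/\log b$; see \cite{Falconer} for this fact
and for the definition of $\HD$.

\begin{theorem}\label{thm:main}
The set $S=\{\pi(\omega):\omega\in A^\N\text{ is uniformly de Bruijn}\}$
satisfies
\begin{equation}\label{eq:main}
\HD(S)=\log_b\rho=\frac{\log(k!)}{k\log k}\,\delta.
\end{equation}
In particular, as stated in \cite[Theorem 2.1]{FMS},
\[
0<\alpha_k\delta\leq\HD(S)\leq\frac{\log(k!)}{k\log k}\,\delta<\delta,
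\quad\text{where}\quad
\alpha_k=\begin{cases}
1/49&k=2,\\
\bigl(8(9\log_43-1)\bigr)^{-1}&k=3,\\[2pt]
\frac{\log((k-2)!)}{k\log k}&k\geq4.
\end{cases}
\]
\end{theorem}

The second assertion follows from the first. Indeed, $k^{k/2}\leq k!<k^k$ shows
that the coefficient of $\delta$ in \eqref{eq:main} lies in $[1/2,1)$, while
$0<\alpha_2,\alpha_3<1/8$, and $1<(k-2)!<k!$ for $k\geq4$.

\section{Preliminaries}

A path in a directed graph is a \emph{trail} if it repeats no edge, and a trail
is \emph{Eulerian} if it uses every edge. A \emph{circuit} is a closed trail
with at least one edge. A graph is \emph{balanced} if the in-degree and
out-degree agree at each vertex. Every balanced finite graph with an edge
contains a circuit: walk along unused edges until this is impossible, which can
happen only at the starting vertex. \emph{Connected} always means connected when
directions are ignored.

\begin{theorem}[Euler; see e.g.\ {\cite[Chapter 1]{BG}}]
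If a finite connected directed graph becomes balanced when an edge from $x$ to
$y$ is added (possibly $x=y$), then it has an Eulerian trail from $y$ to $x$.
\end{theorem}

\begin{definition}
For $m\in\N$, the \emph{de Bruijn graph} $G_m$ has vertex set $A^m$ and edge set
$A^{m+1}$. Each edge runs from its first $m$ letters to its last $m$ letters.
\end{definition}

\begin{observation}
The graph $G_m$ is connected, and all its in-degrees and out-degrees equal $k$.
Words of length at least $m$ correspond bijectively to paths in $G_m$: the first
$m$ letters give the initial vertex, and each further letter gives one step. The
de Bruijn words of order $m+1$ correspond to the Eulerian trails, so they exist
by Euler's theorem.
\end{observation}

The next two lemmas describe how a de Bruijn word of lower order sits in $G_m$.
In both, $\tau$ is a de Bruijn word of order $n$, and
\[
m=n+\Delta-1,\qquad 2\leq\Delta\leq n.
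\]
Then $\ell_n\geq m$, so $\tau$ corresponds to a trail in $G_m$.

\begin{lemma}\label{lem:extend}
The word $\tau$ is a prefix of a de Bruijn word of order $n+\Delta$.
\end{lemma}

\begin{proof}
Let the trail of $\tau$ run from $x$ to $y$, and delete its edges from $G_m$.
The remaining graph becomes balanced when an edge from $x$ to $y$ is added. By
Euler's theorem, it suffices to show that it is connected. Write a deleted edge
as $auc$ with $a,c\in A$, and choose letters $a'\neq a$ and $c'\neq c$. Since
$u$ has length $m-1\geq n$, it occurs only once in $\tau$. So the edges $auc'$,
$a'uc'$, and $a'uc$ have not been deleted, and they join the two ends of $auc$:
\[
au\longrightarrow uc'\longleftarrow a'u\longrightarrow uc.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spacing}
Let $x_0,x_1,\ldots$ be the vertices of a path in $G_m$, none of whose edges is
a block of $\tau$. If $i<j$ and both $x_i$ and $x_j$ are blocks of $\tau$, then
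$j-i\geq\Delta$.
\end{lemma}

\begin{proof}
Otherwise, in the word spelled by the path from $x_i$ to $x_j$, the blocks $x_i$
and $x_j$ overlap in $m-(j-i)\geq n$ letters. This overlap occurs only once in
$\tau$, so the occurrences of $x_i$ and $x_j$ in $\tau$ overlap in the same way.
Hence that whole word is a block of $\tau$, and so are its edges, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The upper bound}

A de Bruijn word of order $n$ is determined by its first $n-1$ letters together
with, for each $u\in A^{n-1}$, the order in which the $k$ blocks $ua$ ($a\in A$)
occur. So there are at most $k^{n-1}(k!)^{k^{n-1}}=k^{n-1}\rho^{k^n}$ such
words. The numbers whose expansions begin with a given one lie in an interval of
length $b^{-k^n}$. For every $N$, these intervals with $n\geq N$ cover $S$. If
$b^s>\rho$, then the sum of the $s$th powers of their lengths is at most
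\[
\sum_{n\geq N}k^{n-1}(\rho b^{-s})^{k^n},
\]
which tends to $0$ as $N\to\infty$. Thus $\HD(S)\leq\log_b\rho$.

\subsection{The lower bound}

Let $\nu_m$ be the largest number of pairwise edge-disjoint circuits in $G_m$. A
closed path of length $p$ is determined by the $p$ letters that it appends,
since traversing it repeatedly spells out its initial vertex. So there are at
most $\sum_{p\leq m/2}k^p\leq2k^{m/2}$ circuits of length at most $m/2$. At most
$2k^{m+1}/m$ longer circuits can be edge-disjoint, so
\begin{equation}\label{eq:nu}
\nu_m\leq2k^{m/2}+2k^{m+1}/m=o(k^m).
\end{equation}

Let $e_1\cdots e_M$ be an Eulerian trail of $G_m$. The edges \emph{available} at
step $i$ are the edges $e_j$ with $j\geq i$ that have the same initial vertex as
$e_i$. We call step $i$ \emph{restricted} if, for some available edge $e_j$, the
trail $e_1\cdots e_{i-1}e_j$ cannot be continued to an Eulerian trail.

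\begin{proposition}\label{prop:restricted}
An Eulerian trail of $G_m$ has at most $\nu_m$ restricted steps.
\end{proposition}

\begin{proof}
Let $f(i)$ be the largest number of edge-disjoint circuits that can be formed
from $e_i,\ldots,e_M$. Then $\nu_m=f(1)\geq\cdots\geq f(M+1)=0$, so it suffices
to show that $f(i)>f(i+1)$ when step $i$ is restricted.

Take $e_j$ as in the definition, so that $j>i$, and write
$e_i\cdots e_M=P\,e_j\,Q$. Here $P$ is a circuit containing $e_i$, and $Q$ is a
trail, possibly of length zero, starting where $e_j$ ends. If $P$ and $Q$ had a
common vertex, we could splice $P$ into $Q$ at that vertex and so continue
$e_1\cdots e_{i-1}e_j$ to an Eulerian trail. Hence they have none. Since $e_j$
is the only one of $e_i,\ldots,e_M$ between $P$ and $Q$, every circuit formed
from these edges lies in $P$ or in $Q$.

Now take $f(i+1)$ edge-disjoint circuits formed from $e_{i+1},\ldots,e_M$, and
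remove from $P$ those that lie in $P$. What is left of $P$ is balanced and
contains $e_i$, so it contains one more circuit.
\end{proof}

\begin{corollary}\label{cor:lower}
Fix an integer $\Delta\geq2$, and let
$\Omega=\{\omega\in A^\N:\Delta\N\subset B_\omega\}$. Then
\[
\HD(\pi(\Omega))\geq(1-1/\Delta)\log_b\rho.
\]
\end{corollary}

We use the mass distribution principle in the following form.

\begin{lemma}[{\cite[Principle 4.2]{Falconer}}]\label{lem:mdp}
Suppose that a compact set $K\subset\R$ carries a probability measure that gives
mass at most $C\diam(U)^s$ to every set $U$ of diameter less than $1$, where
$C,s>0$ are constants. Then $\HD(K)\geq s$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
The set $\Omega$ is compact, and it is nonempty by Lemma \ref{lem:extend}. Call
a word \emph{admissible} if it is a prefix of an element of $\Omega$. Choose
letters one at a time, each uniformly among those that keep the word admissible,
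and let $\mu$ be the resulting probability measure on $\Omega$. Fix
$\omega\in\Omega$, and let $c_i$ be the number of letters $a$ for which
$\omega_1\cdots\omega_{i-1}a$ is admissible. Writing $[w]$ for the set of
sequences beginning with $w$, we have
\[
\mu([\omega_1\cdots\omega_\ell])=(c_1\cdots c_\ell)^{-1}.
\]
We claim that if $n\in\Delta\N$, $m=n+\Delta-1$, and
$0\leq t\leq\ell_{n+\Delta}-\ell_n$, then
\begin{equation}\label{eq:stage}
c_{\ell_n+1}\cdots c_{\ell_n+t}\geq k^{-\nu_m-1}\rho^{(1-1/\Delta)t}.
\end{equation}

Put $\tau=\omega_1\cdots\omega_{\ell_n}$, and view
$\omega_1\cdots\omega_{\ell_{n+\Delta}}$ as an Eulerian trail of $G_m$. For
$\ell_n<i\leq\ell_n+t$, let $r_i$ be the number of edges available at the step
that appends $\omega_i$. By repeated use of Lemma \ref{lem:extend}, every de
Bruijn word of order $n+\Delta$ beginning with $\tau$ is admissible. So
$c_i=r_i$ unless the step is restricted, in which case $c_i\geq1\geq r_i/k$.
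Proposition \ref{prop:restricted} therefore gives
\[
\prod_i c_i\geq k^{-\nu_m}\prod_i r_i.
\]
None of these $t$ steps uses an edge that is a block of $\tau$. By Lemma
\ref{lem:spacing}, at most $t/\Delta+1$ of them start at vertices that are
blocks of $\tau$. If $q$ of the steps start at some other vertex, then they are
the first $q$ departures from that vertex, so they contribute
\[
k(k-1)\cdots(k-q+1)\geq\rho^q
\]
to $\prod_i r_i$. (The $q$ largest of the numbers $1,\ldots,k$ have geometric
mean at least $\rho$.) Thus $\prod_i r_i\geq\rho^{t-t/\Delta-1}$, and
\eqref{eq:stage} follows because $\rho\leq k$.

Given $\ell>\ell_\Delta$, multiply \eqref{eq:stage} over all $n\in\Delta\N$ with
$\ell_n<\ell$, taking $t=\min(\ell,\ell_{n+\Delta})-\ell_n$. The corresponding
values of $m$ satisfy $k^m\leq k^\Delta\ell$, so by \eqref{eq:nu} the numbers
$\nu_m+1$ have sum $o(\ell)$. Hence, uniformly in $\omega\in\Omega$,
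\[
\mu([\omega_1\cdots\omega_\ell])\leq\rho^{-(1-1/\Delta)\ell+o(\ell)}.
\]
So for $0<s<(1-1/\Delta)\log_b\rho$ there is a constant $C$ such that
$\mu([w])\leq Cb^{-s\ell}$ for all $\ell\geq0$ and $w\in A^\ell$.

If $\diam(U)<b^{-\ell}$, then $U$ meets at most two of the intervals
$[jb^{-\ell},(j+1)b^{-\ell}]$ ($j\in\mathbb Z$), so
$\mu(\pi^{-1}(U))\leq2Cb^{-s\ell}$. Taking $\ell$ as large as possible gives
$\mu(\pi^{-1}(U))\leq2Cb^s\diam(U)^s$ whenever $\diam(U)<1$. Lemma
\ref{lem:mdp}, applied to the image of $\mu$ under $\pi$, yields
$\HD(\pi(\Omega))\geq s$.
\end{proof}

Since $\pi(\Omega)\subset S$ for every $\Delta$, letting $\Delta\to\infty$ gives
$\HD(S)\geq\log_b\rho$. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
For $k\geq4$, the lower bound in \cite[\S4.2]{FMS} is proved for the smaller set
of totally de Bruijn expansions. Our argument covers this set too, for all
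$k\geq3$, on taking $\Delta=1$ and $m=n$. In Lemma \ref{lem:extend}, the edges
$auc'$ and $a'uc$ survive because $au$ and $uc$ occur only once in $\tau$. At
most one deleted edge leaves $a'u$, so since $k\geq3$ we can choose $c'\neq c$
such that $a'uc'$ survives as well. Lemma \ref{lem:spacing} is not needed: every
vertex has at least $k-1$ unused outgoing edges after $\tau$, so
$\prod_i r_i\geq((k-1)!)^{t/(k-1)}$. The rest of the proof is unchanged, and it
shows that this set has dimension at least
$\frac{\log((k-1)!)}{(k-1)\log k}\,\delta$.
\end{remark}

\section{The symbolic height function}\label{sec:height}

We end with the consequence for Mahler's question. Assume the strong separation
condition, i.e.\ that the sets $(a+F)/b$ ($a\in A$) are pairwise disjoint. The
\emph{symbolic height} of $r\in F\cap\Q$ is $H(r)=b^i(b^j-1)$, where $i$ and $j$
are the least preperiod and period of the expansion of $r$ with digits in $A$. A
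point $x\in F$ is \emph{badly symbolically approximable} if there exists
$\kappa>0$ such that
\[
|x-r|\geq\frac{\kappa}{H(r)(\log_bH(r))^{1/\delta}}
\]
for all $r\in F\cap\Q$ with $H(r)>1$. It is shown in \cite[\S6]{FMS} that every
point of $S$ has this property. Together with Theorem \ref{thm:main}, this gives
the following.

\begin{corollary}
Under the strong separation condition, the set of badly symbolically
approximable points of $F$ has Hausdorff dimension at least
$\frac{\log(k!)}{k\log k}\,\delta$.
\end{corollary}

For the Cantor ternary set this bound is $\delta/2$, in place of $\delta/49$.
The conjecture of \cite{FMS} that the true value is $\delta$ is not addressed
here.

\end{document}
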